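\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}

\title[The critical coupling for KAM tori]{The critical coupling for KAM tori of rotator lattices with power-law interactions}
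\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the volume dependence of the KAM threshold for rotators in a box of side $L$ in $\Z^d$ with pair interaction $\eps|x-y|^{-\alpha}$. For tori with bounded frequencies and small distortion, the critical coupling is of order one if $\alpha>2d$, and equals $L^{\alpha-2d+o(1)}$ if $0\le\alpha\le2d$. This is the classical counterpart of the scaling predicted by Burin for long-range spin systems. Existence follows from a dimension-free criterion involving fractional powers of the Fourier coefficients. Nonexistence follows from a lower bound on the width of every pair resonance, which we obtain from Schur complements of the linearized equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $d\ge1$, $\alpha\ge0$ and $\Lambda\subset\Z^d$. We consider rotators $q_x\in\T=\R/2\pi\Z$ with the Hamiltonian
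\begin{equation}\label{model}
 H=\frac12\sum_{x\in\Lambda}p_x^2+V(q),\qquad
 V(q)=-\eps\sum_{\{x,y\}\subset\Lambda,\ x\ne y}J_{xy}\cos(q_x-q_y),
\end{equation}
where $J_{xy}=J_{yx}=\pm|x-y|^{-\alpha}$. The distance is Euclidean and the signs are arbitrary. With positive signs, \eqref{model} is the $\alpha$-XY model (\cite{AT}), and $\alpha=0$ gives the Hamiltonian mean-field model (\cite{AR}) with unnormalized coupling. We write $\Lambda_L=\{1,\dots,L\}^d$ and $N=\#\Lambda$.

Let $\Lambda$ be finite and let $\om\in\R^\Lambda$ have rationally independent components. A \emph{KAM torus with frequency $\om$} is a real-analytic map $u:\T^\Lambda\to\R^\Lambda$ such that
\begin{equation}\label{torus}
 D^2u+\nabla V(\psi+u(\psi))=0,\qquad D=\om\cdot\partial_\psi.
\end{equation}
Equivalently, $q(t)=\psi+\om t+u(\psi+\om t)$ solves the equations of motion for every $\psi$. Let $|f|_W=\sum_k|\hat f(k)|$ be the Wiener norm. The \emph{distortion} of the torus is
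\begin{equation}\label{distortion}
 \|u\|_*=\sup_x\Big(|u_x|_W+\sum_y|\partial_yu_x|_W+\sum_y|\partial_xu_y|_W\Big).
\end{equation}
If $\|u\|_*<1$, then $\psi\mapsto\psi+u(\psi)$ is invertible, and $u$ parametrizes an invariant graph of full dimension.

Denote by $\Omega_\Lambda(\eps,\delta)$ the set of frequencies of KAM tori with $\|u\|_*\le\delta$. The \emph{critical coupling} is
\begin{equation}\label{critical}
 \eps_c(L,\delta)=\sup\big\{|\eps|:\ \Omega_{\Lambda_L}(\eps,\delta)\cap[0,1]^{\Lambda_L}\ne\varnothing\big\}.
\end{equation}
Keeping the frequencies bounded keeps the kinetic energy per site bounded, as required in the thermodynamic limit.

\subsection{Motivation}
The KAM theorem gives $\eps_c(L,\delta)>0$ for every $L$. To apply it in statistical mechanics one must know how the threshold depends on the number of degrees of freedom. The classical estimates give an inverse power of $N!$. In 1984, Wayne (\cite{Wayne}) improved this to an inverse power of $N$ for chains with short-range interactions. The later constructions on infinite lattices, beginning with \cite{FSW,Poschel}, use amplitudes, masses or couplings that decay at infinity. They do not apply to \eqref{model}, where all sites are equivalent and every site interacts with every other.

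There is a precise prediction for the answer. In Chirikov's picture (\cite{Chirikov}), the term $\eps J_{xy}\cos(q_x-q_y)$ creates a resonant zone of width $|\eps J_{xy}|^{1/2}$ around $\om_x=\om_y$. The zones that involve a given site have total width
\[
 |\eps|^{1/2}\sum_{y\in\Lambda_L\setminus\{x\}}|x-y|^{-\alpha/2},
\]
which stays bounded exactly when $\alpha>2d$. The same exponent governs quantum spin systems with power-law interactions. Burin (\cite{Burin06,Burin15}) predicted that these systems delocalize in large volume when $\alpha<2d$, and that the critical coupling scales as $L^{\alpha-2d}$; see also \cite{Yao,TM,GH}. All of these arguments count resonances of low order. We ask whether the count gives the true threshold for \eqref{model} once resonances of all orders are included.

\subsection{Main results}
The answer is affirmative in every dimension and for every $\alpha\ge0$. A \emph{unit cube} is a set $Q=c+[-\frac12,\frac12]^X$ with a bounded center $c\in\R^X$.

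\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\alpha\ge0$. There is $\delta_*=\delta_*(\alpha)\in(0,1)$ such that the following holds for $0<\delta\le\delta_*$, for all $L\ge2$ and for all signs of the $J_{xy}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\alpha>2d$, there is $c_1=c_1(d,\alpha,\delta)>0$ such that
\[
 c_1\le\eps_c(L,\delta)\le1.
\]
\item If $0\le\alpha\le2d$ and $\eta>0$, there is $c_2=c_2(d,\alpha,\delta,\eta)>0$ such that
\[
 c_2L^{\alpha-2d-\eta}\le\eps_c(L,\delta)\le4d^{\alpha/2}L^{\alpha-2d}.
\]
\end{enumerate}
In both cases, whenever $|\eps|$ does not exceed the stated lower bound, every unit cube contains a compact subset of $\Omega_{\Lambda_L}(\eps,\delta)$ of measure at least $e^{-\delta N}$.
\end{theorem}

The lower bounds come from a criterion that involves no geometry. Let $X$ be finite or countable. For finitely supported $k\in\Z^X$ and $m\in\Z_{\ge0}^X$, put
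\[
 \mu=(k,m),\qquad z^\mu=I^me^{\ii k\cdot\varphi},\qquad |\mu|=|k|_1+|m|_1,\qquad \supp\mu=\supp k\cup\supp m.
\]
For a series $P=\sum_\mu P_\mu z^\mu$, define
\begin{equation}\label{localnorm}
 [P]_{s,\sigma}=\sup_{x\in X}\ \sum_{\mu:\,x\in\supp\mu}|P_\mu|^se^{\sigma|\mu|}.
\end{equation}

\begin{theorem}\label{thm:criterion}
For $0<s<\frac12$ and $\sigma>0$ there are $\lambda_*,\theta>0$, depending only on $s$ and $\sigma$, with the following property. Let $Q\subset\R^X$ be a unit cube with center $c$, and let
\[
 H=c\cdot I+\tfrac12\sum_xI_x^2+P(I,\varphi),\qquad [P]_{s,\sigma}\le\lambda\le\lambda_*,
\]
with $P$ real. Then there is a nonempty set $\mathcal K\subset Q$ such that every $\om\in\mathcal K$ is rationally independent and is the frequency of an invariant torus. More precisely, there are real Fourier series $u_x,v_x$ on $\T^X$, with exponentially weighted Wiener norms bounded uniformly in $x$, such that $\|u\|_*\le\lambda^{1/2}$ and
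\[
 (I(t),\varphi(t))=\big(v(\psi+\om t),\ \psi+\om t+u(\psi+\om t)\big)
\]
solves Hamilton's equations for every $\psi$. If $N=\#X<\infty$, then $\mathcal K$ is compact and has measure at least $\exp(-4\lambda^\theta N)$.
\end{theorem}

The upper bounds come from the fact that no pair resonance can close.

\begin{theorem}\label{thm:gap}
For $\alpha\ge0$ there is $\delta_*(\alpha)>0$ such that, for every $d$, every finite $\Lambda\subset\Z^d$, every $\eps\in\R$ and every $\om\in\Omega_\Lambda(\eps,\delta_*)$,
\begin{equation}\label{gap}
 |\om_x-\om_y|\ge|\eps J_{xy}|^{1/2},\qquad x\ne y.
\end{equation}
\end{theorem}

For the ferromagnetic chain we can also exclude tori of large distortion.

\begin{theorem}\label{thm:chain}
Let $d=1$, $1<\alpha<2$, $\eps>0$, $J_{xy}=|x-y|^{-\alpha}$ and $\Lambda=\Lambda_L$. Let $u$ be a KAM torus and let $M=1+\partial u$. Suppose that $M(\psi)$ and $M(\psi)^{-1}$ have $\ell^2$ operator norm at most $K$ for all $\psi$, and that the mean of $|p|^2$ over the torus is at most $EL$. Then
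\[
 \eps L^{2-\alpha}\le C(\alpha)K^{12}(E+\eps).
\]
\end{theorem}

\begin{remark}\label{rem:infinite}
For $\alpha>2d$ and $|\eps|\le c_1$, Theorem~\ref{thm:criterion} applies to \eqref{model} on $X=\Z^d$. It gives full-dimensional tori of the infinite system with all frequencies in, say, $[1,2]$. These tori carry almost periodic solutions of positive energy density.
\end{remark}

\begin{remark}\label{rem:energy}
The choice of the cube in \eqref{critical} is immaterial. If $N$ real numbers are separated by $g$, the mean of their squares is at least $g^2(N^2-1)/12$. Hence \eqref{gap} forces every torus in $\Lambda_L$ with $\|u\|_*\le\delta_*$ to have kinetic energy per site at least $c(d,\alpha)|\eps|L^{2d-\alpha}$. It also follows that Theorem~\ref{thm:criterion} fails for every $s>\frac12$: take $d/s<\alpha<2d$.
\end{remark}

\begin{remark}\label{rem:limits}
At $\alpha=2d$ we obtain $\eps_c=L^{o(1)}$, but we do not decide whether $\eps_c$ stays away from zero. Outside the setting of Theorem~\ref{thm:chain}, our upper bounds concern only tori of small distortion. We make no claim about the quantum problem.
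\end{remark}

\subsection{Related work}
The closest existence result in finite volume is that of Wayne (\cite{Wayne}). It requires rapidly decaying interactions and a coupling that tends to zero with $N$. In infinite volume, Fr\"ohlich, Spencer and Wayne (\cite{FSW}) and P\"oschel (\cite{Poschel}) constructed full-dimensional tori whose amplitudes decay rapidly. Corsi, Gentile and Procesi (\cite{CGP}) obtained maximal tori of finite energy for infinitely many rotators. For further recent work on almost periodic solutions, see \cite{TL,AP}.

Long-range interactions have been treated only recently. Dolgopyat, Fayad and Paradela (\cite{DFP}) allow all-to-all interactions between particles with exponentially decaying masses. Cong, Ding, Zhang and Zhao (\cite{CDZZ}) reach actions that decay like $\exp(-\log^a j)$ with $a>2$. Both papers work at finite total energy. Theorem~\ref{thm:criterion} assumes no decay of masses, actions or couplings with the position of the site. In this respect it goes beyond the results above even for nearest-neighbor interactions.

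Converse KAM theory in several degrees of freedom usually excludes invariant graphs by finding conjugate points; see \cite{MMS}. The proof of Theorem~\ref{thm:chain} rests on the same positivity of the second variation. We know of no earlier matching upper and lower bounds for the volume dependence of the threshold in \eqref{model}.

Several of our tools come from localization theory. Sums of fractional powers of hopping amplitudes appear in the criterion of Aizenman and Molchanov (\cite{AM}). Counting power-law resonances scale by scale goes back to Levitov (\cite{Levitov}). De Roeck, Giacomin, Huveneers and Pro\'sniak (\cite{DGHP}) control a KAM scheme for quantum chains on an event of exponentially small probability. Cao, Shi and Wang (\cite{CSW}) take successive Schur complements on geometrically spaced scales and estimate them entry by entry, so that the power-law exponent is preserved. We use that technique in Section~\ref{sec:gap}, together with a product estimate of the type introduced by Jaffard (\cite{Jaffard}).

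\subsection{Main ideas and new ingredients of the proof}
\mbox{}

\smallskip\noindent\textbf{1. Resonant terms are kept.}
We follow Arnold's scheme (\cite{Arnold}) and shrink the action domain at each step, but impose no Diophantine condition. Shrinking by a factor $\rho$ multiplies the perturbation by $\rho^{-2}$, and hence multiplies \eqref{localnorm} by $\rho^{-2s}$. For a typical choice of the new frequency, a fraction of order $\rho$ of the terms is resonant. We eliminate the other terms and leave the resonant ones in the remainder. The net factor is $\rho^{1-2s}$, which is small precisely when $s<\frac12$.

\smallskip\noindent\textbf{2. A choice of frequency that works at every site.}
The resonant fraction must be small at all sites simultaneously. In Lemma~\ref{lem:selection} we draw the frequency from a Gibbs measure that penalizes resonances, and apply the Lov\'asz local lemma to this measure.

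\smallskip\noindent\textbf{3. Dressing cannot cancel a pair resonance.}
For distant $x$ and $y$, the coupling $\eps J_{xy}$ is far smaller than the second-order terms generated by near neighbors. We eliminate the frequency shells of the linearized operator one by one. The existence of the torus bounds each Schur complement in advance (Lemma~\ref{lem:apriori}), and these bounds are summable over the shells. As a result, the effective coupling differs from the bare one by a small \emph{relative} error.

\subsection{Outline of this paper}
Section~\ref{sec:prelim} introduces the norms and recalls two standard facts. Section~\ref{sec:selection} selects the frequencies, Section~\ref{sec:step} carries out one step of the iteration, and Section~\ref{sec:limit} proves Theorem~\ref{thm:criterion}. Sections~\ref{sec:gap} and~\ref{sec:critical} prove the remaining theorems. Appendix~\ref{app} contains the substitution estimates.

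\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional norms}
Let $0<s\le1$ and $\sigma>0$. For a series $f=\sum f_\mu z^\mu$ and $y\in X$, put
\[
 |f|=\sum_\mu|f_\mu|^se^{\sigma|\mu|},\qquad
 |f|_y=\sum_{\mu:\,y\in\supp\mu}|f_\mu|^se^{\sigma|\mu|},\qquad [f]=\sup_y|f|_y.
\]
For a family $a=(a_x)_{x\in X}$ of series, put
\[
 \|a\|=\max\Big\{\sup_x|a_x|,\ \sup_y\sum_x|a_x|_y\Big\}.
\]
We attach the subscripts $s,\sigma$, or only $\sigma$, when they are needed. All these quantities are subadditive and homogeneous of degree $s$. Series with $|f|<\infty$ form a complete metric space, and
\begin{equation}\label{leibniz}
 |fg|\le|f||g|,\qquad |fg|_y\le|f|_y|g|+|f||g|_y.
\end{equation}
If all coefficients have modulus at most one, the norms decrease when $s$ increases. Since $n^s\le n$ for integers $n\ge0$, and $ne^{-\kappa n}\le\kappa^{-1}$,
\begin{equation}\label{cauchy}
 \|\partial_\varphi F\|_{\sigma-\kappa},\ \|\partial_IF\|_{\sigma-\kappa}\le\kappa^{-1}[F]_\sigma,\qquad0<\kappa<\sigma.
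\end{equation}
For a symmetric matrix $G$, we write $\{G\}_s=\sup_x\sum_y|G_{xy}|^s$.

Hamiltonians are taken modulo constants. If $[P]<\infty$, the series for the derivatives of $P$ converge absolutely on
\[
 \cD=\{(I,\varphi)\in\R^X\times\R^X:\ |I|_\infty\le1\}.
\]
The Hamiltonian vector field of $P$ is bounded and Lipschitz on $\cD$ in the supremum norm, even if $P$ itself diverges.

\subsection{Substitutions}
Substitutions are performed monomial by monomial. The next two lemmas, proved in Appendix~\ref{app}, show in particular that the resulting sums converge absolutely. The chain rule therefore holds also for infinite $X$.

\begin{lemma}\label{lem:affine}
Let $T(I,\varphi)=(\xi+\rho I,\varphi)$, where $|\xi|_\infty\le1$ and $0\le\rho^s\le1-e^{-\sigma}$. Let $n\ge0$, and let $g$ be the part of $f\circ T$ of degree at least $n$ in $I$. Then
\[
 |g|\le\Big(\frac{\rho^s}{1-e^{-\sigma}}\Big)^n|f|,\qquad
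 |g|_y\le\Big(\frac{\rho^s}{1-e^{-\sigma}}\Big)^n|f|_y.
\]
\end{lemma}

\begin{lemma}\label{lem:compose}
Let $0<\kappa<\min\{1,\sigma\}$, and let $\Phi=(I+a,\varphi+b)$ with $\|a\|_{\sigma-\kappa},\|b\|_{\sigma-\kappa}\le\eta\le\kappa/8$. For series $f,P$ and a family $c$,
\begin{gather*}
 |f\circ\Phi-f|_{\sigma-\kappa}\le6\eta\kappa^{-1}|f|_\sigma,\qquad
 [P\circ\Phi-P]_{\sigma-\kappa}\le6\eta\kappa^{-1}[P]_\sigma,\\
 \|c\circ\Phi-c\|_{\sigma-\kappa}\le6\eta\kappa^{-1}\|c\|_\sigma.
\end{gather*}
If also $\|b'\|_{\sigma-\kappa}\le\eta$, then
\[
 |f(I,\varphi+b)-f(I,\varphi+b')|_{\sigma-\kappa}\le2\kappa^{-1}|f|_\sigma\sup_x|b_x-b'_x|_{\sigma-\kappa}.
\]
\end{lemma}

\subsection{The local lemma}
We use the lopsided form of the Lov\'asz local lemma (\cite{ES}; see also \cite[Section~5.1]{AS}). Suppose that each of $N$ events $E_x$ is assigned at most $\Delta$ other events as neighbors, where $\Delta\ge1$. Suppose also that $\PP(E_x\mid\bigcap_{y\in S}E_y^c)\le q$ for every set $S$ of non-neighbors of $x$ for which the conditioning is defined. Then
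\begin{equation}\label{lll}
 4q\Delta\le1\quad\Longrightarrow\quad\PP\Big(\bigcap_xE_x^c\Big)\ge(1-2q)^N.
\end{equation}

\subsection{The linearized equation}
Let $u$ be a KAM torus in a finite set $\Lambda$. Put
\[
 q=\psi+u,\qquad p=\om+Du,\qquad M=\partial q,\qquad U=V''(q),
\]
and assume that $M$ is invertible. Differentiating \eqref{torus} gives $D^2M+UM=0$. Hence $M^TDM-(DM)^TM$ is invariant under the linear flow, and is constant by rational independence. Its entries
\[
 \sum_z\big(\partial_y(p_z\partial_xq_z)-\partial_x(p_z\partial_yq_z)\big)
\]
have mean zero. Thus $M^TDM$ is symmetric, and we obtain the classical factorization (\cite{SZ})
\begin{equation}\label{factor}
 \cL:=\nu^2-U=(M^T)^{-1}\,\nu\,M^TM\,\nu\,M^{-1},\qquad\nu=-\ii D.
\end{equation}

\section{The choice of frequencies}\label{sec:selection}

In the next lemma, $t$ labels a term of the perturbation, $A_t$ is the set of sites on which the term depends, and $a_t$ is its size. The set $A_t$ may contain sites whose frequencies do not enter the divisor $k_t\cdot\zeta$.

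\begin{lemma}\label{lem:selection}
Let $\ell$ exceed a sufficiently large absolute constant, and let $w,\tau\in[e^{-\ell},1]$. Consider a family of triples $(k_t,A_t,a_t)$ with
\[
 0\ne k_t\in\Z^X,\qquad\supp k_t\subset A_t\subset X,\qquad\#A_t\le\ell^2,\qquad a_t\ge0.
\]
Assume that each $x$ lies in at most $e^{\ell^2}$ of the sets $A_t$, and that $\sum_{t:\,x\in A_t}a_t\le1$. Define
\[
 \chi_t(\zeta)=\mathbf 1_{\{|k_t\cdot\zeta|<w\}},\qquad S_x(\zeta)=\sum_{t:\,x\in A_t}a_t\chi_t(\zeta).
\]
Then, for every unit cube $Q$, the set
\begin{equation}\label{good}
 \big\{\zeta\in Q:\ S_x(\zeta)\le\ell^{11}w/\tau\ \text{ for all }x\big\}
\end{equation}
is nonempty. If $N=\#X<\infty$, it has measure at least $e^{-2\tau N}$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is finite. Write $B_t=\supp k_t$. If $y\in B_t$, the integral of $\chi_t$ over $\zeta_y$ is at most $2w$.

\emph{The Gibbs measure.}
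Let $\beta=\tau/(2w)$, and define a probability measure on $Q$ by
\[
 d\PP=Z^{-1}\exp\Big(-\beta\sum_ta_t\chi_t\Big)\,d\zeta.
\]
Since $\sum_ta_t\le N$, Jensen's inequality gives $Z\ge e^{-\tau N}$. Put $C_y=\sum_{t:\,y\in B_t}a_t\chi_t$. Given the other coordinates, $\zeta_y$ has density proportional to $e^{-\beta C_y}$. By Jensen's inequality again, the normalizing integral is at least $e^{-\tau}\ge e^{-1}$. With $h=\ell^5/\beta$, we obtain
\begin{equation}\label{onesite}
 \PP\big(\chi_t=1\mid\zeta_{X\setminus\{y\}}\big)\le6w\quad(y\in B_t),\qquad
 \PP\big(C_y>h\mid\zeta_{X\setminus\{y\}}\big)\le e^{1-\ell^5}.
\end{equation}

\emph{Conditional moments.}
Fix $x$, and let $Y_x$ be the union of the sets $B_t$ with $x\in A_t$. Then $S_x$ depends only on the coordinates in $Y_x$, and $\#Y_x\le\ell^2e^{\ell^2}$. Let $\EE'$ be the expectation under $\PP$, conditioned on arbitrary values of the coordinates outside $Y_x$. Let $n=\lceil\ell^3\rceil$, and let $\mathcal B$ be the event that $C_y>h$ for some $y\in Y_x$. By \eqref{onesite},
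\[
 \EE'\mathbf 1_{\mathcal B}\le\ell^2e^{\ell^2+1-\ell^5}\le w^n.
\]

For $1\le i\le n$, expand $S_x^{i-1}$ as a sum of products $\pi=\prod_{l<i}a_{t_l}\chi_{t_l}$. A given product depends only on the coordinates in $Y'=\bigcup_{l<i}B_{t_l}$, and $\#Y'\le n\ell^2$. Split the last factor $S_x$ into two parts. If $B_t\not\subset Y'$, we apply \eqref{onesite} at a point of $B_t\setminus Y'$. These terms contribute at most $6w\,\EE'\pi$ in total. The terms with $B_t\subset Y'$ have sum at most
\[
 \min\Big\{1,\sum_{y\in Y'}C_y\Big\}\le n\ell^2h+\mathbf 1_{\mathcal B}.
\]
Put $\Theta=6w+n\ell^2h\le5\ell^{10}w/\tau$. Summing over $\pi$ and using $S_x\le1$, we find
\[
 \EE'S_x^i\le\Theta\,\EE'S_x^{i-1}+w^n\le\Theta\,\EE'S_x^{i-1}+\Theta^i.
\]
Hence $\EE'S_x^n\le(n+1)\Theta^n\le(2\Theta)^n$. By Markov's inequality, the event $E_x=\{S_x>\ell^{11}w/\tau\}$ has conditional probability at most $q=e^{-\ell^3}$.

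\emph{All sites at once.}
Call $x$ and $x'$ neighbors if $Y_x\cap Y_{x'}\ne\varnothing$. Each $x$ has at most $\Delta=\ell^4e^{2\ell^2}$ neighbors, and $4q\Delta\le1$. The events attached to non-neighbors of $x$ are determined by coordinates outside $Y_x$. Thus \eqref{lll} applies. Since $d\zeta\ge Z\,d\PP$, the set \eqref{good} has measure at least $e^{-\tau N}(1-2q)^N\ge e^{-2\tau N}$.

Now let $X$ be countable. Each $S_x$ is lower semicontinuous and depends on finitely many coordinates. By the finite case, any finitely many of the conditions in \eqref{good} can be satisfied together. Compactness of $Q$ in the product topology completes the proof.
\end{proof}

\section{The induction step}\label{sec:step}

\subsection{Scales and inductive hypotheses}
Denote the parameters in Theorem~\ref{thm:criterion} by $s_0$ and $\sigma_0$, and put
\[
 \bar s=\frac{2s_0+1}4,\qquad\theta=\frac1{12}\min\{s_0,1-2\bar s\}.
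\]
In this section and the next, the constants $C$ and the required smallness of $\lambda$ depend only on $s_0$ and $\sigma_0$. Given $(s,\sigma,\lambda)$, define
\begin{equation}\label{scales}
\begin{gathered}
 \ell=\log(1/\lambda),\qquad\kappa=1/\ell,\qquad\rho=\lceil\lambda^{-1/4}\rceil^{-1},\\
 s_+=s+\kappa,\qquad\sigma_+=\sigma-2\kappa,\qquad\lambda_+=\lambda^{1+\theta}.
\end{gathered}
\end{equation}
We assume throughout that $s_0\le s<s_+\le\bar s$ and $\sigma_0/2\le\sigma_+<\sigma\le\sigma_0$.

Let $Q$ be a unit cube with center $c$. We say that $(H,Q)$ is \emph{of type} $(s,\sigma,\lambda)$ if
\begin{equation}\label{type}
 H=\om\cdot I+\tfrac12I\cdot GI+P,\qquad|\om-c|_\infty\le\tfrac18,\qquad[P]_{s,\sigma}\le\lambda,
\end{equation}
where $\om$, $G$ and $P$ are real and $G$ is symmetric. No arithmetic condition is placed on $\om$.

\begin{proposition}\label{prop:step}
Let $(H,Q)$ be of type $(s,\sigma,\lambda)$, with $\lambda$ small and $\{G-1\}_s\le\frac14$. Let $0\ne k_*\in\Z^X$ satisfy $|k_*|_1\le\ell^2$. Divide $Q$ into closed cubes of side $\rho$. There is a nonempty family of these cubes, called admissible, whose union has measure at least $\exp(-2\lambda^\theta N)$ if $N<\infty$. For each admissible $Q'$ there are a Hamiltonian $H_+$, a vector $\xi$ with $|\xi|_\infty\le1$, and a map $\Phi:\cD\to\cD$ with the following properties.
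\begin{enumerate}[label=\textup{(\arabic*)}]
\item The pair $(H_+,\rho^{-1}Q')$ is of type $(s_+,\sigma_+,\lambda_+)$, and $\{G_+-G\}_{s_+}\le\lambda^{1/2}$. Moreover, $k_*\cdot\zeta\ne0$ for all $\zeta\in Q'$.
\item If $z(t)\in\cD$ solves the equations of $H_+$, then $\Phi(z(\rho t))$ solves the equations of $H$.
\item The angular component of $\Phi$ is $\varphi+b$, where $\|b\|_{1,\sigma_+}\le\lambda^{2/3}$. For every family $a$ and every series $f$,
\[
 \|a\circ\Phi\|_{1,\sigma_+}\le(1+\lambda^{1/2})\|a\|_{1,\sigma},\qquad
 |f\circ\Phi-f(\xi,\cdot)|_{1,\sigma_+}\le\lambda^{1/5}|f|_{1,\sigma}.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:step}}
Unless another exponent is shown, all norms in this proof have exponent $s_+$. The hypotheses on $P$ and $G$ remain true for this exponent. Put
\[
 \gamma=\ell^{3/s_0},\qquad w=2\gamma\rho,\qquad\tau=\lambda^\theta,\qquad\lambda'=\lambda/\rho\le2\lambda^{3/4}.
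\]

\emph{Truncation.}
Let $P^0$ be the part of $P$ with $k=0$. Let $P^{\rm tail}$ consist of the terms with $k\ne0$ for which $|\mu|>\ell^2$ or $|P_\mu|<e^{-\ell^2}$. Lowering $\sigma$ by $\kappa$ gains a factor $\lambda$ on terms of the first kind. Raising $s$ by $\kappa$ gains the same factor on terms of the second kind. Therefore
\begin{equation}\label{tail}
 [P^{\rm tail}]_{\sigma-\kappa}\le\lambda^2.
\end{equation}
Each site lies in the support of at most $\lambda e^{s\ell^2}$ of the terms not in $P^0+P^{\rm tail}$.

\emph{The admissible cubes.}
To each of these remaining terms $\mu=(k,m)$ assign the triple
\[
 \big(k,\ \supp\mu,\ (2\lambda)^{-1}|P_\mu|^{s_+}e^{\sigma|\mu|}\big),
\]
and add the triple $(k_*,\supp k_*,\frac12)$. The hypotheses of Lemma~\ref{lem:selection} hold. Call $Q'$ admissible if it contains a point $\zeta_0$ of \eqref{good}. The measure bound follows from that lemma.

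Fix $Q'$ and $\zeta_0$. Split the remaining terms into $P^{\rm res}$, where $|k\cdot\zeta_0|<w$, and $P^{\rm nr}$, where $|k\cdot\zeta_0|\ge w$. Then
\begin{equation}\label{res}
 [P^{\rm res}]_\sigma\le2\lambda\ell^{11}w/\tau.
\end{equation}
Since $\ell^{11}w/\tau<\frac12$, we also have $|k_*\cdot\zeta_0|\ge w$. Consequently, for $k=k_*$ and for every $k$ that occurs in $P^{\rm nr}$,
\begin{equation}\label{divisor}
 |k\cdot\zeta|\ge w-\rho\ell^2\ge\gamma\rho,\qquad\zeta\in Q'.
\end{equation}

\emph{Rescaling.}
Let $\rho c_+$ be the center of $Q'$, and put $\xi=G^{-1}(\rho c_+-\om)$. The norm of $G^{-1}$ on $\ell^\infty$ is at most $\frac43$, so $|\xi|_\infty\le\frac43\cdot\frac58=\frac56$. With $T$ as in Lemma~\ref{lem:affine},
\[
 H':=\rho^{-2}H\circ T=c_+\cdot I+\tfrac12I\cdot GI+P',\qquad P'=\rho^{-2}P\circ T,\qquad[P']_\sigma\le\lambda'.
\]
If $z(t)$ solves the equations of $H'$, then $T(z(\rho t))$ solves those of $H$.

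Let $R=\rho^{-2}P^{\rm nr}\circ T$, and let $Z$ be the part of $\rho^{-2}P^0\circ T$ of degrees one and two in $I$. Both have norm $[\cdot]_\sigma$ at most $\lambda'$. By \eqref{tail}, \eqref{res} and Lemma~\ref{lem:affine},
\begin{equation}\label{kept}
 [P'-R-Z]_{\sigma-\kappa}\le\rho^{-2s_+}\big(\lambda^2+2\lambda\ell^{11}w/\tau+C\rho^{3s_+}\lambda\big)\le\ell^C\lambda^{1+2\theta}.
\end{equation}
Here we used $\rho^{1-2s_+}\le\lambda^{3\theta}$ and $\rho^{s_+}\le\lambda^{3\theta}$. This is where the condition $s_0<\frac12$ is essential.

\emph{The homological equation.}
Write $R=\sum_kR_k(I)e^{\ii k\cdot\varphi}$, and set
\[
 F=\ii\sum_kD_kR_ke^{\ii k\cdot\varphi},\qquad
 D_k=\frac1{k\cdot(c_++GI)}=\frac1{k\cdot c_+}\sum_{n\ge0}(-Y_k)^n,\qquad Y_k=\frac{k\cdot GI}{k\cdot c_+}.
\]
Then $F$ is real and $(c_++GI)\cdot\partial_\varphi F=-R$. By \eqref{divisor}, $|k\cdot c_+|^{s_+}\ge\ell^3$, whereas $|k|_1\le\ell^2$. Hence, at width $\sigma$,
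\[
 |Y_k|\le\frac{2e^\sigma}\ell\le\frac18,\qquad|Y_k|_y\le\sum_{x\in\supp k}|G_{xy}|^{s_+}.
\]
By \eqref{leibniz}, $|D_k|\le2$ and $|D_k|_y\le2|Y_k|_y$. It follows that
\[
 |F|_y\le2|R|_y+2\sum_x|G_{xy}|^{s_+}|R|_x\le5\lambda'.
\]

\emph{The change of variables.}
Put $\eta=10\ell\lambda'$ and $A=\partial_\varphi F$. By \eqref{cauchy}, both $\|A\|_{\sigma-\kappa}$ and $\|\partial_IF\|_{\sigma-\kappa}$ are at most $\eta/2$. The ball $\{\|b\|_{\sigma_+}\le\eta\}$ is complete in the metric $\sup_x|b_x-b'_x|_{\sigma_+}$, by Fatou's lemma. By Lemma~\ref{lem:compose}, the map
\[
 b\longmapsto-(\partial_IF)(I,\varphi+b)
\]
is a contraction of this ball. Let $b$ be its fixed point, which is real. Define
\[
 \Phi_1=(I+A,\varphi),\qquad\Phi_2=(I,\varphi+b),\qquad\Phi=T\circ\Phi_1\circ\Phi_2,\qquad H_+=H'\circ\Phi_1\circ\Phi_2.
\]
The map $\Phi_1\circ\Phi_2$ is the canonical transformation with generating function $I\cdot\varphi+F$. Its Jacobian is a symplectic matrix close to the identity, with uniformly summable rows and columns. The chain rule therefore gives assertion (2), for finite or countable $X$. Also $\Phi(\cD)\subset\cD$, because $\frac56+2\rho\le1$.

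\emph{The new Hamiltonian.}
Since $\Phi_2$ does not change functions of $I$ alone,
\begin{align*}
 H_+&=c_+\cdot I+\tfrac12I\cdot GI+Z+W\circ\Phi_2,\\
 W&=(P'-R-Z)+\tfrac12A\cdot GA+(P'\circ\Phi_1-P').
\end{align*}
By \eqref{leibniz} and Lemma~\ref{lem:compose},
\[
 [A\cdot GA]_{\sigma-\kappa}\le\eta^2,\qquad[P'\circ\Phi_1-P']_{\sigma-\kappa}\le6\eta\ell\lambda'.
\]
Both quantities are at most $C\ell^2\lambda^{3/2}$. Together with \eqref{kept} and Lemma~\ref{lem:compose}, this shows that $P_+=W\circ\Phi_2$ satisfies
\[
 [P_+]_{\sigma_+}\le2[W]_{\sigma-\kappa}\le\lambda^{1+\theta}.
\]
Absorb the linear part of $Z$ into $\om_+$ and its quadratic part into $G_+$. Then $|\om_+-c_+|_\infty\le\lambda'\le\frac18$ and $\{G_+-G\}_{s_+}\le2\lambda'\le\lambda^{1/2}$. With \eqref{divisor}, this proves assertion (1).

Finally, the bounds on $A$ and $b$ persist for the exponent $1$. Apply Lemma~\ref{lem:affine} once and Lemma~\ref{lem:compose} twice, with that exponent. Since $6\eta\ell\le\lambda^{2/3}$ and $\rho\le\lambda^{1/4}$, we obtain assertion (3). \qed

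\section{Existence of the tori}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Start from $(s_0,\sigma_0,\lambda_0)$ with $\lambda_0=\lambda$, and iterate \eqref{scales}. Since $\ell_j=(1+\theta)^j\ell_0$, we have $\sum_j\kappa_j\le C/\ell_0$. For small $\lambda$, therefore,
\[
 s_j\le\bar s,\qquad\sigma_j\ge\sigma_0/2,\qquad\sum_j\lambda_j^{1/2}\le\tfrac14,\qquad\sum_j\lambda_j^\theta\le2\lambda^\theta.
\]
List all nonzero finitely supported integer vectors as $k^{(0)},k^{(1)},\dots$, with repetitions, so that $|k^{(j)}|_1\le\ell_j^2$. Starting from $(H_0,Q_0)=(H,Q)$ and $G_0=1$, we may apply Proposition~\ref{prop:step} indefinitely. At step $j$ we use $k_*=k^{(j)}$.

\emph{The frequencies.}
Each sequence of admissible choices gives pairs $(H_j,Q_j)$ and maps $\Phi_j$. Put $r_j=\rho_0\cdots\rho_{j-1}$. The cubes $r_jQ_j$ are nested and shrink to a point $\om\in Q$. Let $\mathcal K$ be the set of all such points. By assertion (1), each $\om\in\mathcal K$ is rationally independent. The vectors $\om_j$ in the normal forms \eqref{type} satisfy $r_j\om_j\to\om$ in $\ell^\infty$.

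If $N<\infty$, there are finitely many choices at each step. By K\"onig's lemma, $\mathcal K$ is the decreasing intersection over $j$ of the unions of all possible cubes $r_jQ_j$. Thus $\mathcal K$ is compact, and its measure is at least $\prod_j\exp(-2\lambda_j^\theta N)\ge\exp(-4\lambda^\theta N)$.

\emph{Convergence.}
Fix a sequence of choices, and write $\Psi_j=\Phi_0\circ\dots\circ\Phi_{j-1}=(v^j,\varphi+u^j)$. Then
\[
 v^0=I,\qquad u^0=0,\qquad v^{j+1}=v^j\circ\Phi_j,\qquad u^{j+1}=u^j\circ\Phi_j+b_j.
\]
By assertion (3), $\|v^j\|_{1,\sigma_j}\le C$ and $\|u^j\|_{1,\sigma_j}\le C\lambda^{2/3}$. If $f^j$ denotes $v^j_x$ or $u^j_x$, the same assertion gives
\[
 |f^{j+1}-f^j(\xi_j,\cdot)|_{1,\sigma_0/2}\le C\lambda_j^{1/5}.
\]
Substituting $I=\xi_{j+1}$ does not increase the norm. Hence the series $f^j(\xi_j,\cdot)$ form a Cauchy sequence, and $f^j$ converges to a series independent of $I$, uniformly in $x$. Denote the limits by $v_x$ and $u_x$. By Fatou's lemma and $ne^{-\sigma_0n/2}\le2/\sigma_0$,
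\[
 \|u\|_*\le C\|u\|_{1,\sigma_0/2}\le C\lambda^{2/3}\le\lambda^{1/2}.
\]

\emph{Invariance.}
On $\cD$, the equations of $H_j$ give $|\dot I|_\infty\le1$ and $|\dot\varphi-\om_j|_\infty\le2$. The solution $z_j(t)$ starting at $(0,\psi)$ therefore stays in $\cD$ for $|t|\le1$. By assertion (2), $\Psi_j(z_j(r_jt))$ solves the equations of $H$ for $|t|\le1/r_j$. The angular part of $z_j(r_jt)$ is $\psi+r_j\om_jt+O(r_j|t|)$. These solutions thus converge in the supremum norm, locally uniformly in $t$, to the curve in the statement. The limit is again a solution.
\end{proof}

\section{Resonance gaps}\label{sec:gap}

Let $\Lambda$ be finite, and let $u$ be a KAM torus with $\|u\|_*\le\delta$. In this section, the constants $C$ and the required smallness of $\delta$ depend only on $\alpha$. We use $M$, $U$, $\nu$ and $\cL$ from \eqref{factor}.

\subsection{Matrix norms}
All operators act on vectors $\xi=(\xi_x)_{x\in\Lambda}$ with entries in the Wiener algebra of $\T^\Lambda$. On Fourier coefficients, $\nu$ is multiplication by $\om\cdot k$. Let $\Pi_r$ be the projection onto the modes with $|\om\cdot k|\le r$, and let $\Pi_r^\perp=1-\Pi_r$.

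For a bounded operator $A$, let $|A|$ be the matrix whose $(x,y)$ entry is the operator norm of the block $A_{xy}$. Then $|AB|\le|A||B|$ entrywise. For a multiplication operator, $|A|_{xy}=|A_{xy}|_W$. Let $\|A\|_S$ be the largest row or column sum of $|A|$, and put
\[
 \|A\|_\alpha=\max_{x\ne y}|x-y|^\alpha|A|_{xy}.
\]
A path of $n$ steps from $x$ to $y$ has a step of length at least $|x-y|/n$. Estimating the steps before it by row sums and those after it by column sums gives
\begin{equation}\label{tame}
 \|A_1\cdots A_n\|_\alpha\le n^\alpha\sum_{i=1}^n\|A_i\|_\alpha\prod_{l\ne i}\|A_l\|_S.
\end{equation}
This inequality does not require $\alpha>d$.

For $x\ne y$ we have $U_{xy}=-\eps J_{xy}\cos(q_x-q_y)$ and $|e^{\pm\ii(u_x-u_y)}-1|_W\le3\delta$. Hence
\begin{equation}\label{bare}
 \|U\|_\alpha\le2|\eps|,\qquad|\hat U_{xy}(e_x-e_y)|\ge(\tfrac12-3\delta)|\eps J_{xy}|.
\end{equation}

\subsection{An a priori bound on the Schur complements}

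\begin{lemma}\label{lem:apriori}
For every $r>0$ there is a bounded operator $\Sigma_r=\Pi_r\Sigma_r\Pi_r$ such that
\begin{equation}\label{schur}
 \xi\in\Dom\nu^2,\quad\cL\xi\in\Ran\Pi_r\quad\Longrightarrow\quad\cL\xi=(\nu^2-\Sigma_r)\Pi_r\xi.
\end{equation}
For $0<\rho\le r$ there are symmetric nonnegative matrices $E(r,\rho)$ such that, entrywise,
\[
 |\Sigma_r\Pi_\rho|\le r^2E(r,\rho),\qquad|\Pi_\rho\Sigma_r|\le r^2E(r,\rho),
\]
and
\begin{equation}\label{summable}
 \sum_{j\ge0}\sum_yE(2^j\rho,\rho)_{xy}\le C\delta,\qquad x\in\Lambda.
\end{equation}
In particular, $\|\Sigma_r\|_S\le C\delta r^2$.
\end{lemma}

\begin{proof}
Put $m=M-1$ and $g=(M^TM)^{-1}-1$, so that $\|m\|_S\le\delta$ and $\|g\|_S\le6\delta$. Write $\tilde\nu=\nu/r$. For $\xi$ as in \eqref{schur}, let
\[
 a=M^{-1}\xi,\qquad\pi=M^TM\tilde\nu a,\qquad f=r^{-2}\cL\xi.
\]
By \eqref{factor},
\[
 \xi=a+ma,\qquad\tilde\nu a=\pi+g\pi,\qquad\tilde\nu\pi=f+m^Tf,\qquad\Pi_r^\perp f=0.
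\]
On $\Ran\Pi_r$, solve the first three equations successively for $a$, $\pi$ and $f$. On $\Ran\Pi_r^\perp$, solve the third for $\pi$ and the second for $a$. For the column vector $\mathbf w=(a,\pi,f)$, this gives
\begin{equation}\label{system}
 \mathbf w=(1,\tilde\nu,\tilde\nu^2)\Pi_r\xi+\Gamma(\tilde\nu)\operatorname{diag}(m,g,m^T)\,\mathbf w,
\end{equation}
where
\[
 \Gamma(t)=-\begin{pmatrix}1&0&0\\t&1&0\\t^2&t&1\end{pmatrix}\quad(|t|\le1),\qquad
 \Gamma(t)=\begin{pmatrix}0&t^{-1}&t^{-2}\\0&0&t^{-1}\\0&0&0\end{pmatrix}\quad(|t|>1).
\]
For small $\delta$, the system \eqref{system} is solved by a Neumann series. The third component of the term of order zero is $\tilde\nu^2\Pi_r\xi$. Define $-r^{-2}\Sigma_r\Pi_r\xi$ to be the third component of the sum of the higher terms. This defines a bounded operator satisfying \eqref{schur}.

Consider the term of order $n\ge1$, applied to one Fourier mode. It is a sum over paths of sites, over components $i_0,\dots,i_n\in\{1,2,3\}$ with $i_n=3$, and over modes $k_1,\dots,k_n$ of the multiplication operators. Let $t_0,\dots,t_n$ be the successive values of $\tilde\nu$. Then $|t_0|\le1$ and $t_l-t_{l-1}=\Delta_l$, where $\Delta_l=\om\cdot k_l/r$. Apart from Fourier coefficients of $m$, $g$ and $m^T$, the path has weight
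\[
 \mathcal W=|t_0|^{i_0-1}\prod_{l=1}^n|\Gamma_{i_li_{l-1}}(t_l)|.
\]
The factor with index $l$ is at most $\min\{1,|t_l|^{-1}\}$. Since $i_n=3$, either $i_0\ge2$ or the path uses an entry of $\Gamma$ below the diagonal. Thus, for some $i$,
\[
 \mathcal W\le\min\{1,|t_i|\}\prod_{l=0}^n\min\{1,|t_l|^{-1}\}.
\]
For every $l\ge1$, the last product is at most $\min\{1,2/|\Delta_l|\}$. If $|t_0|\le\rho/r$ or $|t_n|\le\rho/r$, then also
\[
 \min\{1,|t_i|\}\le\frac\rho r+\sum_l\min\{1,|\Delta_l|\}.
\]
In either case,
\begin{equation}\label{weight}
 \mathcal W\le\frac\rho r+2\sum_{l=1}^nh(\Delta_l),\qquad h(t)=\min\{|t|,|t|^{-1}\}.
\end{equation}

Define symmetric matrices by
\begin{gather*}
 B(k)_{xy}=|\hat m_{xy}(k)|+|\hat m_{yx}(k)|+|\hat g_{xy}(k)|,\\
 B=\sum_kB(k),\qquad B_r=\sum_kh(\om\cdot k/r)B(k).
\end{gather*}
By \eqref{weight}, the two entrywise bounds hold with
\[
 E(r,\rho)=\sum_{n\ge1}3^n\Big(\frac\rho rB^n+2\sum_{l=1}^nB^{n-l}B_rB^{l-1}\Big).
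\]
Since $\sum_{j\in\Z}h(2^{-j}t)\le4$, we have $\sum_jB_{2^j\rho}\le4B$ entrywise. Hence
\[
 \sum_{j\ge0}E(2^j\rho,\rho)\le\sum_{n\ge1}3^n(2+8n)B^n.
\]
The row sums of $B$ are at most $8\delta$, and \eqref{summable} follows.
\end{proof}

\subsection{Elimination of the frequency shells}
Let $S_r=\Pi_r-\Pi_{r/2}$. On $\Ran S_r$ we have $\nu^2\ge r^2/4$. By Lemma~\ref{lem:apriori}, $S_r(\nu^2-\Sigma_r)S_r$ is invertible there. Its inverse, extended by zero, is
\[
 R_r=\sum_{n\ge0}(\nu^{-2}S_r\Sigma_r)^n\nu^{-2}S_r.
\]
By \eqref{tame},
\begin{equation}\label{shell}
 \|R_r\|_S\le Cr^{-2},\qquad\|R_r\|_\alpha\le Cr^{-4}\|\Sigma_r\|_\alpha.
\end{equation}

\begin{lemma}\label{lem:telescope}
The operators $\Sigma_r$ stay bounded as $r\to\infty$. For every $\rho>0$,
\begin{equation}\label{telescope}
 \Sigma_\rho-\Pi_\rho U\Pi_\rho=\sum_{j\ge1}\Pi_\rho\Sigma_{2^j\rho}R_{2^j\rho}\Sigma_{2^j\rho}\Pi_\rho.
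\end{equation}
\end{lemma}

\begin{proof}
Call $r$ \emph{solvable} if every $\xi_0\in\Ran\Pi_r$ equals $\Pi_r\xi$ for some $\xi$ satisfying the hypothesis of \eqref{schur}. For large $r$, the operator $\Pi_r^\perp\cL\Pi_r^\perp$ has an inverse of norm $O(r^{-2})$ on $\Ran\Pi_r^\perp$. Taking
\[
 \xi=\xi_0+(\Pi_r^\perp\cL\Pi_r^\perp)^{-1}\Pi_r^\perp U\xi_0
\]
shows that $r$ is solvable. By \eqref{schur}, it also shows that $\Sigma_r=\Pi_rU\Pi_r+O(r^{-2})$. The implied constants here may depend on $\Lambda$ and $\eps$.

Suppose that $r$ is solvable, and let $\xi_0\in\Ran\Pi_{r/2}$. Choose $\xi$ as in \eqref{schur} with $\Pi_r\xi=\xi_0+R_r\Sigma_r\xi_0$. Then $S_r\cL\xi=0$, so $r/2$ is solvable. Comparing \eqref{schur} at $r$ and at $r/2$ gives
\[
 \Sigma_{r/2}=\Pi_{r/2}\big(\Sigma_r+\Sigma_rR_r\Sigma_r\big)\Pi_{r/2}.
\]
Iterate this identity from $r=2^n\rho$ down to $r=2\rho$, and let $n\to\infty$.
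\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix $x_0\ne y_0$, and let $\rho_0=|\om_{x_0}-\om_{y_0}|>0$. Since $\Lambda$ is finite,
\[
 a_*=\sup_{i\ge0}\|\Sigma_{2^i\rho_0}\|_\alpha<\infty.
\]
Let $\rho=2^i\rho_0$ with $i\ge0$, and let $r=2^j\rho$ with $j\ge1$. Denote the row sums of $E(r,\rho)$ by $b_j(x)$.

We estimate the entry $(x,y)$, $x\ne y$, of $(\Pi_\rho\Sigma_r)R_r(\Sigma_r\Pi_\rho)$. One of the three steps has length at least $|x-y|/3$. Treating the three possibilities separately, we obtain
\begin{align*}
 |x-y|^\alpha\,|\Pi_\rho\Sigma_rR_r\Sigma_r\Pi_\rho|_{xy}
 &\le3^\alpha\Big(a_*r^2\|R_r\|_S\big(b_j(x)+b_j(y)\big)+r^4\|R_r\|_\alpha b_j(x)b_j(y)\Big)\\
 &\le Ca_*\big(b_j(x)+b_j(y)\big),
\end{align*}
where we used \eqref{shell} and $b_j\le C\delta$. Summing over $j$ by \eqref{summable} and \eqref{telescope} gives
\begin{equation}\label{relative}
 \|\Sigma_\rho-\Pi_\rho U\Pi_\rho\|_\alpha\le C\delta a_*.
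\end{equation}
Take the supremum over $i$. By \eqref{bare}, $a_*\le2|\eps|+C\delta a_*$. Hence $a_*\le4|\eps|$ for small $\delta$.

Now apply the block $(\Sigma_{\rho_0})_{x_0y_0}$ to the constant function $1$, and take the Fourier coefficient at $k=e_{x_0}-e_{y_0}$. Both $0$ and $k$ are retained by $\Pi_{\rho_0}$. By \eqref{bare} and \eqref{relative}, this coefficient has modulus at least $(\frac12-C\delta)|\eps J_{x_0y_0}|$. By Lemma~\ref{lem:apriori}, it has modulus at most $C\delta\rho_0^2$. For $\delta=\delta_*(\alpha)$ small enough, we conclude that $\rho_0^2\ge|\eps J_{x_0y_0}|$.
\end{proof}

\section{The critical coupling}\label{sec:critical}

\subsection{Matching bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\om\in\Omega_{\Lambda_L}(\eps,\delta)\cap[0,1]^{\Lambda_L}$. Applied to neighboring sites, \eqref{gap} gives $|\eps|\le1$. Moreover, two of the $N=L^d$ frequencies differ by at most $1/(N-1)\le2L^{-d}$. The corresponding sites are at distance at most $\sqrt d\,L$. Thus \eqref{gap} also gives $|\eps|\le4d^{\alpha/2}L^{\alpha-2d}$.

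For the lower bounds, let $Q$ be a unit cube with center $c$, and put $p=c+I$. Then \eqref{model} has the form required in Theorem~\ref{thm:criterion}, with $P=V$, and
\[
 [V]_{s,1}\le2e^2|\eps|^s\sup_x\sum_{y\in\Lambda\setminus\{x\}}|x-y|^{-\alpha s}.
\]
If $\alpha>2d$, choose $s\in(d/\alpha,\frac12)$. The right-hand side is then at most $C|\eps|^s$ for every $\Lambda\subset\Z^d$, including $\Z^d$ itself. If $\alpha\le2d$, choose $s=d/(2d+\eta)$. For $\Lambda=\Lambda_L$, the right-hand side is at most
\[
 C|\eps|^sL^{d-\alpha s}=C\big(|\eps|L^{2d+\eta-\alpha}\big)^s.
\]
Fix $\lambda\le\lambda_*$ such that $\lambda^{1/2}\le\delta$ and $4\lambda^\theta\le\delta$. Choose $c_1$ and $c_2$ so that the two bounds do not exceed $\lambda$. Theorem~\ref{thm:criterion} now gives the remaining assertions, as well as Remark~\ref{rem:infinite}.
\end{proof}

\subsection{Tori of large distortion in the chain}
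\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Write $\langle\cdot\rangle$ for the mean over $\T^\Lambda$, and $|\cdot|$ for the Euclidean norm. By \eqref{factor}, every smooth $\xi:\T^\Lambda\to\mathbb C^\Lambda$ satisfies
\begin{equation}\label{positive}
 \cQ(\xi):=\big\langle|D\xi|^2-\xi^*U\xi\big\rangle=\big\langle|MD(M^{-1}\xi)|^2\big\rangle\ge0.
\end{equation}

\emph{An improved positivity estimate.}
The function
\[
 \chi(n)=\frac1{1+|n/L|^\alpha}=\int_0^\infty e^{-t}e^{-t|n/L|^\alpha}\,dt
\]
is a mixture of characteristic functions of symmetric stable laws. Hence $\chi(n)=\EE e^{\ii\kappa n}$ for a symmetric random variable $\kappa$. Put $g=\eps L^{-\alpha}$, and note that $\eps J_{xy}(1-\chi(x-y))=g\chi(x-y)$ for $x\ne y$. Apply \eqref{positive} to $(e^{\ii\kappa x}\xi_x)_x$ and average over $\kappa$. This gives
\[
 \cQ(\xi)+g\langle|\xi|^2\rangle\ge g\sum_{x,y}\chi(x-y)\big\langle\cos(q_x-q_y)\bar\xi_x\xi_y\big\rangle
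 =\frac g2\sum_\pm\Big\langle\EE\Big|\sum_xe^{\ii\kappa x}e^{\pm\ii q_x}\xi_x\Big|^2\Big\rangle.
\]
Let $v_x=\chi(x)e^{\ii q_x}$. Keeping the term with the minus sign and using Jensen's inequality, we obtain
\begin{equation}\label{improved}
 \cQ(\xi)+g\langle|\xi|^2\rangle\ge\tfrac g2\,|\langle v^*\xi\rangle|^2,
\end{equation}
and the same inequality holds with $\langle|v^*\xi|^2\rangle$ on the right in place of $|\langle v^*\xi\rangle|^2$. We use the latter form.

\emph{The mass in a short frequency interval.}
Let $Z=\sum_xv_x$, so that $\nabla Z=\ii M^Tv$. For an interval $\mathcal I$ of length $\sqrt g$, let $f$ be the part of the Fourier series of $Z$ with $\om\cdot k\in\mathcal I$. Put $m_{\mathcal I}=\langle|\nabla f|^2\rangle$. If $m_{\mathcal I}>0$, choose $k_0$ with $\om\cdot k_0\in\mathcal I$, and take $\xi=e^{-\ii k_0\cdot\psi}M\nabla f$. By \eqref{positive},
\[
 \cQ(\xi)\le K^2gm_{\mathcal I},\qquad\langle|\xi|^2\rangle\le K^2m_{\mathcal I}.
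\]
On the other hand,
\[
 \langle|v^*\xi|^2\rangle\ge|\langle(\nabla Z)^*\nabla f\rangle|^2=m_{\mathcal I}^2.
\]
It follows that $m_{\mathcal I}\le4K^2$.

\emph{The total mass.}
Since $\frac12\le\chi(x)\le1$ on $\Lambda_L$, we have $\langle|\nabla Z|^2\rangle\ge L/(4K^2)$. The matrix $A=(DM)M^{-1}$ is symmetric and satisfies $DA+A^2+U=0$. Choose $\psi$ and a real unit vector $e$ that maximize $|e\cdot A(\psi)e|$. Then $e$ is an eigenvector of $A(\psi)$, and $e\cdot DA(\psi)e=0$. Therefore $\sup\|A\|^2\le\sup\|U\|\le C\eps$. Since
\[
 D\nabla Z=\ii M^T\big(Av+\ii(p_xv_x)_x\big),
\]
we obtain $\langle|D\nabla Z|^2\rangle\le CK^2(E+\eps)L$.

By Chebyshev's inequality, the modes with $|\om\cdot k|\le R$ carry at least $L/(8K^2)$ of $\langle|\nabla Z|^2\rangle$, where $R=CK^2(E+\eps)^{1/2}$. Covering $[-R,R]$ by intervals of length $\sqrt g$, we find
\[
 \frac L{8K^2}\le4K^2\Big(\frac{2R}{\sqrt g}+1\Big).
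\]
Since $g\le\eps$ and $K\ge1$, this yields $gL^2\le CK^{12}(E+\eps)$.
\end{proof}

\appendix
\section{Substitution estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
Define $\rho_*$ by $\rho_*^s=1-e^{-\sigma}$. Then
\[
 |\xi_x+\rho_*I_x|\le1+\rho_*^se^\sigma=e^\sigma=|I_x|.
\]
By \eqref{leibniz}, the substitution with $\rho=\rho_*$ does not increase the norm of a monomial. It also creates no new sites in the support. It therefore increases neither $|f|$ nor $|f|_y$. Replacing $\rho_*$ by $\rho$ multiplies each coefficient of degree $j$ in $I$ by $(\rho/\rho_*)^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
Unmarked norms have width $\sigma-\kappa$. Since $\eta\le\frac18$, the exponential series and \eqref{leibniz} give
\[
 |e^{\pm\ii b_x}-1|\le2\eta,\qquad|e^{\pm\ii b_x}-1|_y\le2|b_x|_y.
\]
Put $g_{xy}=|a_x|_y+|b_x|_y+\eta\mathbf 1_{x=y}$, so that $\sum_xg_{xy}\le3\eta$.

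The monomial $z^\mu$ is a product of $n=|\mu|$ factors $z$. Each factor equals $I_x$ or $e^{\pm\ii\varphi_x}$ for some $x\in\supp\mu$, and has norm $w=e^{\sigma-\kappa}\ge1$. For such a factor,
\[
 |z\circ\Phi-z|\le2\eta w,\qquad|z\circ\Phi|_y\le2wg_{xy}\quad(y\ne x).
\]
We also have $nw^n(1+2\eta)^n\le ne^{-3\kappa n/4}e^{\sigma n}\le\kappa^{-1}e^{\sigma n}$. A telescoping sum over the factors gives
\begin{equation}\label{mono1}
 |z^\mu\circ\Phi-z^\mu|\le2\eta\kappa^{-1}e^{\sigma|\mu|}.
\end{equation}
Furthermore,
\begin{equation}\label{mono2}
 |z^\mu\circ\Phi-z^\mu|_y\le2\kappa^{-1}e^{\sigma|\mu|}\sum_{x\in\supp\mu}g_{xy}.
\end{equation}
For $y\in\supp\mu$, this follows from \eqref{mono1}. For $y\notin\supp\mu$, the left-hand side equals $|z^\mu\circ\Phi|_y$, and we apply \eqref{leibniz} to the $n$ factors.

Multiplying by $|f_\mu|^s$ and summing over $\mu$, we obtain
\[
 |f\circ\Phi-f|\le2\eta\kappa^{-1}|f|_\sigma,\qquad
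 |f\circ\Phi-f|_y\le2\kappa^{-1}\sum_xg_{xy}|f|_{\sigma;x},
\]
where $|f|_{\sigma;x}$ denotes $|f|_x$ at width $\sigma$. The first three estimates of the lemma follow. For the last one, use the same telescoping sum together with
\[
 |e^{\pm\ii b_x}-e^{\pm\ii b'_x}|\le2(1+2\eta)|b_x-b'_x|.\qedhere
\]
\end{proof}

\end{document}
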